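\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SW}{\mathcal{SW}(m)}
\newcommand{\tV}{\widetilde V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}
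\newcommand{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\title{The $N=1$ Triplet Vertex Operator Superalgebras:\\
Twisted Sectors and the Small Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the category of all $\sigma$-twisted modules for the $N=1$ triplet vertex operator superalgebra $\SW$, together with its fusion. More precisely, the modules for the even subalgebra of $\SW$ form a ribbon category equivalent to the product of an Ising category and the category of modules for the small quantum group $u_q(\mathfrak{sl}_2)$, where $q^{2m+1}=1$ and $q^4=e^{2\pi i/(2m+1)}$. This proves the tensor form of a conjecture of Adamovi\'c and Milas, with a necessary change of the root of unity. It also proves their conjecture that the space of generalized characters is $(9m+3)$-dimensional. For every other nontrivial automorphism of finite order we show that the twisted sector is semisimple, and we classify its irreducible modules.

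\medskip
\noindent\emph{Key words:} vertex operator superalgebras; Ramond twisted representations; small quantum group; logarithmic Kazhdan--Lusztig correspondence.

\noindent\emph{Mathematics Subject Classification:} 17B69; 17B37; 18M15; 81R10.
\end{abstract}

\section{Introduction}

A list of irreducible modules is only the first layer of the representation theory of a logarithmic vertex operator superalgebra. One also needs to know how these modules extend each other and how they fuse. Modular invariance raises these questions simultaneously in the untwisted (Neveu--Schwarz) sector and in the (Ramond) sector twisted by the parity automorphism $\sigma$. Together the two sectors make up the modules for the even subalgebra, so that is the natural place to look for a quantum group.

The $N=1$ triplet superalgebras $\SW$, $m\ge1$, were introduced by Adamovi\'c and Milas \cite{AM1}. They proved that $\SW$ is simple and $C_2$-cofinite, and conjectured that its module category is that of the small quantum group of $\mathfrak{sl}_2$ at $e^{2\pi i/(2m+1)}$ \cite[Conjecture 14.1]{AM1}. In \cite{AM2} they showed that there are $2m+1$ graded irreducible $\sigma$-twisted modules, and that the characters, supercharacters and twisted characters generate a $(9m+3)$-dimensional representation $\cH$ of $SL(2,\Z)$. They conjectured that $\cH$ is the whole space of generalized characters, and that the twisted generalized characters span a space of dimension $3m+1$.

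The twisted Zhu algebra was later determined in \cite{AM4}. In the untwisted sector, Nakano \cite{N1} found the projective covers and the fusion rules and proved rigidity, which gives the quantum group conjecture for abelian categories. The tensor form of that conjecture and the tensor structure of the Ramond sector are discussed as open problems in \cite{CMOY}.

Put $p=2m+1$. Let $\cU_q$ be the ribbon category of finite-dimensional modules for $u_q(\mathfrak{sl}_2)$, where $q$ is a primitive $p$-th root of unity. Let $\cI_m$ be the ribbon Ising category with simple objects $\one,\psi,\xi$ and
\[
\theta_\xi=e^{2\pi i(12m+3)/16},\qquad \dim\xi=(-1)^m\sqrt2 .
\]
We prove three theorems.

\begin{theorem}\label{main}
Let $q=e^{2\pi i m^2/p}$, so that $q^4=e^{2\pi i/p}$. There is an equivalence of ribbon categories
\[
\Rep \SW_\ev\;\simeq\;\cU_q\boxtimes\cI_m .
\]
The untwisted $\SW$-modules correspond to $\cU_q\boxtimes\langle\one,\psi\rangle$ and the $\sigma$-twisted ones to $\cU_q\boxtimes\xi$. In particular, the category of all graded $\sigma$-twisted $\SW$-modules is equivalent to the category of $u_q(\mathfrak{sl}_2)$-modules.
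\end{theorem}

This contains the classification of \cite{AM2}, and it gives all projective covers, extensions and fusion rules in the Ramond sector (Corollary~\ref{ramond}). For $m\geq3$ the root of unity cannot be replaced by $e^{2\pi i/p}$ (Corollary~\ref{root}). The next result covers the remaining twisted sectors of finite order.

\begin{theorem}\label{other}
Let $g\neq1,\sigma$ be an automorphism of $\SW$ of finite order. Then the category of graded $g$-twisted $\SW$-modules is semisimple and has, up to parity, exactly $2m+1$ irreducible objects.
\end{theorem}

\begin{theorem}\label{chars}
The space of generalized characters of $\SW$ equals $\cH$, and so has dimension $9m+3$. The $\sigma$-twisted generalized characters span a subspace of dimension $3m+1$.
\end{theorem}

The idea of locating the modules for a kernel of screening operators inside a Drinfeld center is due to Creutzig, Lentner and Rupert \cite{CLR}, who applied it to the triplet algebra (see also \cite{GN}). Lentner \cite{Le} developed it for lattice algebras under a hypothesis on Frobenius--Perron dimensions. We need no such hypothesis, and we do not use the fusion rules of \cite{N1}. Instead we use that the free field algebra has length two over $\SW$, together with one explicit non-split extension. The main general tools are McRae's recent rigidity theorem \cite{Mc3} and the work of Shimizu and Yadav on commutative algebras \cite{SY1,SY2}. We remove an associator by an argument of Etingof and Gelaki \cite{EG}.

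The paper is organized as follows. Section~\ref{prelim} collects the results we quote. In Section~\ref{even} we study the even subalgebra and its free field extension. In Section~\ref{taft} we identify the category of all, not necessarily local, modules for this extension. Theorems~\ref{main}, \ref{other} and \ref{chars} are proved in Sections~\ref{proof}, \ref{auto} and \ref{modular}.

\section{Preliminaries}\label{prelim}

\subsection{Free fields}\label{free}

We follow the notation of \cite{AM1,AM2}. Let $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=p$. Let $F$ be the free fermion superalgebra generated by $\phi$, and let $M=M^+\oplus M^-$ be its graded irreducible $\sigma$-twisted module. The superalgebra $\tV=V_L\otimes F$ has an $N=1$ structure of central charge $c=\frac32-\frac{12m^2}{p}$. The Heisenberg module $M(1,t)$, on which $\alpha(0)=t$, has lowest weight
\[
h(t)=\frac{t(t-2m)}{2p}.
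\]
For $t\in\C/p\Z$ put
\[
\tV_t=\bigoplus_{t'\in t+p\Z}M(1,t')\otimes F,\qquad
\tV^R_t=\bigoplus_{t'\in t+p\Z}M(1,t')\otimes M .
\]
For $t\in\Z$ the space $\tV_t$ is a $\tV$-module, and we give $M(1,t')\otimes F_{\bar i}$ the parity of $t'+i$. For $t\in\frac12+\Z$ the space $\tV^R_t$ is a graded $\sigma$-twisted $\tV$-module. Finally,
\[
V:=\SW=\ker\widetilde Q\subset\tV,\qquad
\widetilde Q=\operatorname{Res}_zY(u,z),\qquad u=e^{-\alpha/p}\otimes\phi(-\tfrac12)\one .
\]

We relabel the modules of \cite{AM1,AM2}. For $0\le i\le m$ and $1\le j\le m$ let
\[
S_{2i+1}=S\Lambda(i+1),\quad S_{2j}=S\Pi(j),\quad
R_{2i+1}=R\Pi(i+1),\quad R_{2j}=R\Lambda(j).
\]
Put $t_s=(s-1)(m+1)$ modulo $p$.

\begin{theorem}[\cite{AM1,AM2}]\label{AM}
The superalgebra $V$ is simple and $C_2$-cofinite, and its only vectors of weight less than $\frac32$ are the multiples of $\one$. For $1\le s\le p$, the module $S_s$ is an irreducible submodule of $\tV_{t_s}$, and $R_s$ is a graded irreducible submodule of $\tV^R_{t_s+p/2}$. Moreover $S_1=V$, $S_p=\tV_m$, and $\tV/V$ is irreducible.
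\end{theorem}

We give $S_s$ the parity that it inherits from $\tV_{t_s}$.

\subsection{Tensor categories of modules}

All modules are grading-restricted generalized modules, so $L(0)$ need not be diagonalizable. For a vertex operator algebra $U$ we denote their category by $\Rep U$. For a superalgebra $U$, let $\cM_g(U)$ be the category of $\Z_2$-graded $g$-twisted modules with even morphisms, and let $\Pi$ be the parity reversal. We write $\cM_g=\cM_g(V)$. The symbol $\boxtimes$ always means the Deligne product. If $A$ is a commutative algebra in a braided category $\cC$, then $\cC_A$ and $\cC_A^\loc$ are its categories of modules and of local modules.

\begin{theorem}\label{voa}
\begin{enumerate}
\item[(i)] {\rm\cite{Mc3}} Let $U$ be a simple, self-contragredient, $C_2$-cofinite vertex operator algebra of CFT type. Then $\Rep U$ is a non-degenerate braided finite tensor category with ribbon twist $e^{2\pi iL(0)}$.
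\item[(ii)] {\rm\cite{HKL,CKM}} A conformal extension $A$ of such a $U$ is a commutative algebra in $\Rep U$, and $\Rep A\simeq(\Rep U)^\loc_A$ as braided categories.
\item[(iii)] {\rm\cite{CKM,Mc2}} Let $U$ be a simple vertex operator superalgebra of CFT type. Let $G\ni\sigma$ be a finite automorphism group such that $U^G$ is $C_2$-cofinite. Then $U$ is a commutative algebra in $\cS=\Rep U^G\boxtimes\sVec$, and
$\cS_U=\bigoplus_{g\in G}\cM_g(U)$
is a $G$-graded monoidal category. Its neutral component carries the usual tensor product of $U$-modules.
\end{enumerate}
\end{theorem}

We use the terminology of \cite{EGNO} and write $d$ for the Frobenius--Perron dimension of objects and of categories. Tensor subcategories are full and closed under subquotients and duals. A fully faithful tensor functor between finite tensor categories of the same dimension is an equivalence \cite[Section 6.3]{EGNO}.

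\begin{theorem}[\cite{CSZ,Sch,SY1}]\label{alg}
Let $A$ be a simple commutative algebra in a braided finite tensor category $\cC$, with $\Hom(\one,A)=\C$. Put $\cB=\cC_A$ and $\cL=\cC_A^\loc$.
\begin{enumerate}
\item[(i)] $\cB$ is a finite tensor category. Induction $\cF:\cC\to\cB$ is a surjective tensor functor, and its right adjoint is restriction. We have $d(\cC)=d(A)d(\cB)$, and $d_\cC(Z)=d(A)d_\cB(Z)$ for $Z\in\cB$.
\item[(ii)] If $\cC$ is non-degenerate, then $\cF$ and the inclusion of $\cL$ lift to a braided equivalence $\cC\boxtimes\cL^\rev\simeq\cZ(\cB)$. In particular $d(\cC)d(\cL)=d(\cB)^2$.
\end{enumerate}
\end{theorem}

The following lemma is a special case of the Galois correspondence of \cite{SY2}. We include a proof.

\begin{lemma}\label{galois}
In the setting of Theorem~\ref{alg}(ii), suppose that $A/\one$ is simple. Then $\cL$ and $\cB$ are the only tensor subcategories of $\cB$ that contain $\cL$.
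\end{lemma}

\begin{proof}
For a tensor subcategory $\cE\subset\cB$, let $\cZ_\cE(\cB)$ be the category of objects of $\cB$ equipped with a half-braiding against $\cE$. It is the dual of $\cE\boxtimes\cB^{\rm op}$ with respect to $\cB$. Hence it has dimension $d(\cE)d(\cB)$, and the forgetful functor $\cZ(\cB)\to\cZ_\cE(\cB)$ is surjective \cite[Sections 7.16, 7.17]{EGNO}. Let $A_\cE\in\cZ(\cB)$ be the value of its right adjoint at $\one$. Then $d(A_\cE)=d(\cB)/d(\cE)$.

The space $\Hom(Z,A_\cE)$ consists of the morphisms $Z\to\one$ in $\cB$ that are compatible with the half-braidings against $\cE$. So $\cE\subset\cE'$ implies $A_{\cE'}\subset A_\cE$. If $Z\in\cC$ and $\cE=\cL$, compatibility is automatic, because $\cC$ centralizes $\cL^\rev$. Thus
\[
\Hom(Z,A_\cL)=\Hom_\cB(\cF Z,\one)=\Hom_\cC(Z,A)\qquad(Z\in\cC).
\]
This gives $A\subset A_\cL$, and equality holds because $d(A)=d(\cB)/d(\cL)$. For $\cE\supset\cL$ we therefore have $\one=A_\cB\subset A_\cE\subset A$. It follows that $d(\cE)$ is $d(\cB)$ or $d(\cL)$.
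\end{proof}

\subsection{The small quantum group and Ising categories}\label{qg}

Let $q$ be a primitive $p$-th root of unity and $q^{1/2}=q^{m+1}$. Let $u_q=u_q(\mathfrak{sl}_2)$ have the usual generators $\mathsf E,\mathsf F,\mathsf K$, with $\mathsf E^p=\mathsf F^p=0$ and $\mathsf K^p=1$, and the standard $R$-matrix. We use the following standard facts (see \cite{Kas,Ker,CP}).

The algebra $u_q$ is symmetric of dimension $p^3$, and its center has dimension $3m+1$. Its simple modules are $L_1,\dots,L_p$, with $\dim L_s=s$, and the twist on $L_s$ is $q^{(s^2-1)/2}$. The module $P_p=L_p$ is projective. For $s<p$ the projective cover $P_s$ of $L_s$ has Loewy layers $L_s$, $L_{p-s}^{\oplus2}$, $L_s$. We have $L_r\otimes L_s=\bigoplus_kL_k\oplus\bigoplus_lP_l$, where
\begin{equation}\label{range}
\begin{gathered}
k\equiv l\equiv r+s-1\pmod 2,\\
|r-s|<k<\min(r+s,\,2p-r-s),\qquad 2p-r-s<l\le p .
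\end{gathered}
\end{equation}
There is no central group-like element other than $1$. So the identity functor of $\cU_q$ has no nontrivial tensor automorphism, and the twist of $\cU_q$ is determined by its braiding.

For a primitive $p$-th root of unity $\zeta$, the Taft algebra $T_\zeta$ is generated by a group-like element $\gamma$ and an element $y$, with
\[
\gamma^p=1,\qquad y^p=0,\qquad y\gamma=\zeta\gamma y,\qquad \Delta y=y\otimes1+\gamma\otimes y .
\]
Its dual is again a Taft algebra. Every Taft algebra of dimension $p^2$ is isomorphic to the Borel subalgebra $u_q^-=\langle\mathsf F,\mathsf K\rangle$ for some $q$. As $u_q$ is a quasitriangular quotient of the double of $u_q^-$, restriction lifts to a fully faithful braided functor
\begin{equation}\label{double}
\cU_q\longrightarrow\cZ(\Rep u_q^-).
\end{equation}
The restriction of $L_s$ is uniserial with top $\chi^{s-1}$, where $\chi$ is the character $\mathsf K\mapsto q$.

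An Ising category has simple objects $\one,\psi,\xi$ with $\xi\otimes\xi=\one\oplus\psi$. A braided Ising category is non-degenerate and has two twists, which differ by a sign on $\xi$. A ribbon Ising category is determined by $\theta_\xi$ and $\dim\xi=\pm\sqrt2$ \cite[Appendix B]{DGNO}.

\section{The even subalgebra and its free field extension}\label{even}

Put $W=V_\ev$ and $A=\tV_\ev$. Both are simple, being even parts of simple superalgebras.

\begin{proposition}\label{c2}
The vertex operator algebra $W$ is self-contragredient and $C_2$-cofinite.
\end{proposition}

\begin{proof}
The first claim follows from $W_1=0$ and \cite{Li1}. For the second we use Miyamoto's theorem \cite{Mi2}: in a simple $C_2$-cofinite vertex operator algebra of CFT type, the fixed points of an automorphism of finite order form a $C_2$-cofinite subalgebra. As $V$ is a superalgebra, we apply it to the simple algebra $U=(V\otimes F)_\ev$. We first show that $U$ is $C_2$-cofinite.

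The algebra $F_\ev=L(\frac12,0)$ and its module $F_\od$ are $C_2$-cofinite. So there is a finite-dimensional graded subspace $D\subset F$ such that $F$ is spanned by $D$ and the vectors $a_{-2}w$ with $a\in F_\ev$, $w\in F$. Therefore $U=C_2(U)+(V\otimes D)_\ev$, and this reduction does not change the first tensor factor.

Write $\phi_j=\phi(j+\frac12)$ and choose $k\ge0$ with $\phi_jD=0$ for $j\ge k$. Being $C_2$-cofinite, $V$ is $C_{k+3}$-cofinite (the proof in \cite{Li2} applies to superalgebras). So every vector of sufficiently large weight in $V$ is a sum of homogeneous vectors $v=a_{-k-3}b$. Let $w\in D$ have the parity of $v$. If $a$ is even, then $v\otimes w\in C_2(U)$. If $a$ is odd, put $w'=\phi_{-k-1}w$. Then $\phi_kw'=w$ and $\phi_jw'=0$ for $j>k$, so
\[
\pm(a\otimes\phi)_{-2}(b\otimes w')=v\otimes w+\sum_{j<k}a_{-j-3}b\otimes\phi_jw' .
\]
The left side lies in $C_2(U)$, and the first factors in the sum have smaller weight than $v$. By induction on this weight, $U/C_2(U)$ is finite-dimensional.

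Now $W\otimes F_\ev$ is the fixed point subalgebra of $\sigma\otimes1$ in $U$. It is therefore $C_2$-cofinite, and so is $W$.
\end{proof}

Thus Theorem~\ref{voa}(i) applies to $\cC:=\Rep W$. The $W$-module $V_\od$ is invertible \cite{Mc1}. Hence, in Theorem~\ref{voa}(iii) with $G=\langle\sigma\rangle$, taking even parts is a monoidal equivalence
\begin{equation}\label{evenpart}
\cM_1\oplus\cM_\sigma\longrightarrow\cC ,
\end{equation}
with induction as its inverse. It takes $\Pi$ to tensoring with $V_\od$. It takes $\cM_1$ and $\cM_\sigma$ to the modules whose monodromy with $V_\od$ is $1$ and $-1$, respectively.

In particular $A/W=(\tV/V)_\ev$ is an irreducible $W$-module. Also $A$ is a simple commutative algebra in $\cC$ with $\Hom(W,A)=\C$. From now on
\[
\cB=\cC_A,\qquad \cL=\cC_A^\loc=\Rep A .
\]
Theorem~\ref{alg} and Lemma~\ref{galois} apply to them. For $t\in\Z/p\Z$ put $X_t=(\tV_t)_\ev$, and let $X=X_{-1}$. Note that $u\in X$.

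\begin{lemma}\label{local}
The category $\cL$ is semisimple and non-degenerate, and $\cL\simeq\cL_0\boxtimes\cI$ as a braided category, where:
\begin{enumerate}
\item[(i)] $\cL_0$ has simple objects $X_t$ with $X_t\otimes X_{t'}=X_{t+t'}$. Its associator is trivial, and the self-braiding of $X$ is the primitive $p$-th root of unity $e^{2\pi i(m+1)/p}$.
\item[(ii)] $\cI$ is an Ising category with $\psi=\tV_\od$ and $\xi=(\tV^R_{p/2})_\ev$. Its twist with $\dim\xi=\sqrt2$ has $\theta_\xi=e^{2\pi i(4m+3)/16}$.
\end{enumerate}
Moreover $X_t\otimes\xi=(\tV^R_{t+p/2})_\ev$.
\end{lemma}

\begin{proof}
Our conformal vector and the standard one of $V_L\otimes F$ have the same operator $L(-1)$. They therefore define the same intertwining operators and the same braided category, and we may compute with the standard one.

The algebra $A$ is the simple current extension of $V_{2L}\otimes F_\ev$ by $V_{2L+\alpha}\otimes F_\od$. The category $\Rep V_{2L}$ is pointed with group $\Z_{4p}$. It is the product of two non-degenerate subcategories, formed by the modules $V_{2L+t\alpha/p}$ with $t$ even and by the modules $V_{2L+k\alpha/2}$ with $k\in\Z_4$. The simple current lies in the product of the second subcategory with the Ising category $\Rep F_\ev$.

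So the first subcategory survives as a factor $\cL_0$ of $\cL$. A pointed braided category of odd order has trivial associator \cite[Section 8.4]{EGNO}. The standard weight of $u$ is $\frac1{2p}+\frac12=\frac{m+1}p$, which gives the self-braiding of $X$.

The other factor has three simple objects. They are induced from $V_{2L}\otimes F_\ev$, from $V_{2L}\otimes F_\od$ and from $V_{2L+\alpha/2}\otimes L(\frac12,\frac1{16})$. Their dimensions are $1,1,\sqrt2$, and the last one has standard weight $\frac p8+\frac1{16}=\frac{4m+3}{16}$. The final assertion follows from the lattice fusion rules.
\end{proof}

\begin{proposition}\label{ext}
There is a non-split exact sequence $0\to X\to N\to\one\to0$ in $\cB$.
\end{proposition}

\begin{proof}
Induction and restriction are exact and adjoint, so $\Ext^1_\cB(\one,X)=\Ext^1_\cC(W,X)$. We construct a nonzero element of the latter space.

The module $X$ has integral weights. So $A\oplus X$ is a vertex operator algebra in which $X$ is an ideal of square zero. The vector $u$ is primary of weight one and its modes commute. On $A$ the operator $u_0$ agrees with $\widetilde Q$ up to signs on the Fock summands, so $u_0W=0$. By the logarithmic deformation of \cite[Theorem 2.1]{AM3}, which is based on Li's $\Delta$-operator, the formula
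\[
\widetilde Y(v,z)=Y\Big(v-\sum_{n\ge1}\frac{(-z)^{-n}}{n}\,u_nv,\;z\Big),\qquad v\in W,
\]
defines a $W$-module structure on $A\oplus X$, with $\widetilde L(n)=L(n)+u_n$. The action on $X$ and on the quotient by $X$ is unchanged. Hence the subspace $W\oplus X$ is an extension of $W$ by $X$.

A splitting would send $\one$ to $\one+w$, with $w\in X$ of weight zero and
\[
0=\widetilde L(-1)(\one+w)=u+L(-1)w .
\]
But $L(-1)$ preserves the Fock summands, and the summand $M(1,-1)\otimes F$ containing $u$ has lowest weight $h(-1)=\frac12$. So no such $w$ exists.
\end{proof}

\section{The category of $A$-modules and the Taft algebra}\label{taft}

Let $\cB_0\subset\cB$ be the full subcategory of subquotients of finite direct sums of tensor powers of $N$. It contains $\cL_0$, and its simple objects are the $X_t$.

\begin{proposition}\label{borel}
$\cB_0$ is a tensor subcategory of $\cB$. It is tensor equivalent to $\Rep u_q^-$ for some primitive $p$-th root of unity $q$.
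\end{proposition}

\begin{proof}
The objects of $\cB$ with all composition factors in $\cL_0$ form a finite tensor category with integral Frobenius--Perron dimensions. By the dual form of \cite[Proposition 6.1.14]{EGNO}, it is the category of comodules over a finite-dimensional coquasi-bialgebra $C$, with associator $\Phi:C^{\otimes3}\to\C$. The coradical of $C$ is $\C\Gamma$, where $\Gamma\cong\Z_p$ is generated by the group-like element $\gamma$ corresponding to $X$. By Lemma~\ref{local}(i) we may twist $C$ so that $\Phi=\varepsilon$ on $(\C\Gamma)^{\otimes3}$.

\emph{Step 1. A commutation relation.} The comodule $N$ has a basis $e_0,e_1$ with coaction
\[
e_0\mapsto e_0\otimes\gamma,\qquad e_1\mapsto e_1\otimes1+e_0\otimes y .
\]
Here $\Delta y=y\otimes1+\gamma\otimes y$, and $y\notin\C\Gamma$ because $N$ does not split.

By Theorem~\ref{alg}(ii), $X$ has a half-braiding $\beta$ against all of $\cB$. By Lemma~\ref{local}(i), $\beta_X$ is a primitive $p$-th root of unity $\zeta$. If $e$ spans $X$, naturality of $\beta$ gives
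\[
\beta_N(e\otimes e_0)=\zeta\,e_0\otimes e,\qquad
\beta_N(e\otimes e_1)=e_1\otimes e+b\,e_0\otimes e
\]
for some $b\in\C$. Since $\beta_N$ is a comodule map,
\begin{equation}\label{comm}
y\gamma=\zeta\,\gamma y+b(\gamma-\gamma^2).
\end{equation}

\emph{Step 2. The associated graded algebra.} Let $B_n\subset C$ be the span of all products, with any bracketing, of copies of $\gamma$ and at most $n$ copies of $y$. Put $B=\bigcup_nB_n$. Then $B$ is a sub-coquasi-bialgebra, and $\cB_0$ is its category of comodules. We have
\[
B_0=\C\Gamma,\qquad B_iB_j\subset B_{i+j},\qquad \Delta B_n\subset\sum_iB_i\otimes B_{n-i}.
\]
Since $\Phi=\varepsilon$ on $B_0^{\otimes3}$, the multiplication is associative modulo lower terms. So $\gr B$ is an ordinary finite-dimensional bialgebra. It is generated by $\gamma$ and the class $\bar y\ne0$ of $y$, and $\bar y\gamma=\zeta\gamma\bar y$ by \eqref{comm}.

By the $q$-binomial formula $\bar y^p$ is primitive. It therefore vanishes, since a finite-dimensional complex bialgebra has no nonzero primitive elements. We obtain a surjection $T_\zeta\to\gr B$. The elements $\gamma^i\bar y$ are linearly independent, as one sees by applying $\Delta$. So the surjection is injective on the first term of the coradical filtration, and hence injective \cite[Theorem 5.3.1]{Mo}. Thus $\gr B=T_\zeta$.

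\emph{Step 3. Removing the associator.} We follow \cite[Proposition 2.3]{EG}. The cohomology of $T_\zeta$ with trivial coefficients is the $\Gamma$-invariant part of that of $\C[y]/(y^p)$. The minimal resolution shows that $H^3(\C[y]/(y^p),\C)$ is a line on which $\gamma$ acts by $\zeta^{\pm(p+1)}\ne1$. Hence $H^3(T_\zeta,\C)=0$.

Suppose that $\Phi-\varepsilon$ vanishes on the $(n-1)$-st term of the filtration of $B^{\otimes3}$, where $n\ge1$. It then induces a linear form $\varphi$ on the degree $n$ part of $T_\zeta^{\otimes3}$. The pentagon identity on the $n$-th term of $B^{\otimes4}$ says that $\varphi$ is a normalized Hochschild $3$-cocycle. So $\varphi=\partial\kappa$ for a normalized $2$-cochain $\kappa$ of degree $n$.

Lift $\kappa$ to a normalized form on $B\otimes B$ that vanishes on the $(n-1)$-st term. Twisting by $\varepsilon\pm\kappa$ changes neither the filtered coalgebra $B$ nor $\gr B$. For the appropriate sign, the new $\Phi-\varepsilon$ vanishes on the $n$-th term. After finitely many steps $\Phi=\varepsilon$, and $B$ is a bialgebra with $\gr B=T_\zeta$.

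\emph{Step 4. Identification of $B$.} For the new product, $y\gamma-\zeta\gamma y$ lies in $\C\Gamma$ and is skew-primitive of the same type as $\gamma-\gamma^2$. So \eqref{comm} holds with a new constant $b$. Replacing $y$ by $y+\frac b{\zeta-1}(1-\gamma)$ makes this constant zero. Then $y^p$ is primitive, hence zero. The resulting bialgebra map $T_\zeta\to B$ is bijective, because it is so on associated graded spaces.

Therefore $\cB_0\simeq\Rep T_\zeta^*\simeq\Rep u_q^-$ for some $q$. This category is rigid, so $\cB_0$ is closed under duals in $\cB$.
\end{proof}

\begin{proposition}\label{product}
The functor $Z\boxtimes a\mapsto Z\otimes a$ is a tensor equivalence $\cB_0\boxtimes\cI\simeq\cB$. Consequently
\[
d(\cB)=4p^2,\qquad d(\cC)=4p^3,\qquad d(A)=p .
\]
\end{proposition}

\begin{proof}
The half-braidings of the objects of $\cI\subset\cL$, given by Theorem~\ref{alg}(ii), make this functor monoidal. For $Z,Z'\in\cB_0$ and simple $a,a'\in\cI$ we have
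\[
\Hom(Z\otimes a,Z'\otimes a')=\Hom(Z,Z'\otimes a'\otimes a^*).
\]
If $a''\ne\one$ is simple in $\cI$, then $Z'\otimes a''$ has no composition factor in $\cL_0$. So the displayed space is $\Hom(Z,Z')$ if $a\cong a'$, and zero otherwise. Thus the functor is fully faithful.

It takes simple objects to simple objects, so its image is a tensor subcategory. This image contains $\cL$, and it contains $N$, which is not in the semisimple category $\cL$. By Lemma~\ref{galois} the image is $\cB$. The dimensions follow from Theorem~\ref{alg} and $d(\cL)=4p$.
\end{proof}

\section{The $\sigma$-twisted $\SW$-modules}\label{proof}

The following statement is a more precise form of Theorem~\ref{main}.

\begin{theorem}\label{precise}
For $q=e^{2\pi im^2/p}$ there is a ribbon equivalence $\cU_q\boxtimes\cI_m\simeq\cC$ under which
\[
L_s\boxtimes\one\mapsto(S_s)_\ev,\qquad
L_1\boxtimes\psi\mapsto V_\od,\qquad
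L_s\boxtimes\xi\mapsto(R_s)_\ev .
\]
\end{theorem}

\begin{proof}
Let $q$ be as in Proposition~\ref{borel}. Its value will be found in Step 3.

\emph{Step 1. The braided equivalence.} Embed $\cI$ in $\cZ(\cI)$ by its own braiding. Together with \eqref{double} and Proposition~\ref{product}, this gives a fully faithful braided functor
\[
\iota:\ \cU_q\boxtimes\cI\longrightarrow\cZ(\cB_0\boxtimes\cI)=\cZ(\cB)=\cC\boxtimes\cL^\rev .
\]
We claim that its image centralizes $\cL^\rev=\cL_0^\rev\boxtimes\cI^\rev$.

The half-braidings of the objects of $\cI^\rev$ are the ones used to define the equivalence in Proposition~\ref{product}. So in $\cB_0\boxtimes\cI$ they become the trivial flip against $\cB_0$ and the reversed braiding against $\cI$. Such objects centralize the image of $\iota$.

The category $\cL_0^\rev$ is generated by an invertible object of order $p$. Monodromy with this object is a tensor automorphism of the identity functor, of order dividing $p$. It is trivial on $\cU_q$ by Section~\ref{qg}. It is trivial on $\cI$ because there all such automorphisms have order at most $2$. The claim follows.

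Since $\cL$ is non-degenerate, the centralizer of $\cL^\rev$ is $\cC$. As $d(\cU_q\boxtimes\cI)=4p^3=d(\cC)$, the functor $\iota$ is a braided equivalence onto $\cC$. By construction, $\cF$ becomes restriction to $u_q^-$ on the first factor and the identity on the second.

\emph{Step 2. Irreducible modules.} For simple $a\in\cI$, the top of $\cF(L_s\boxtimes a)$ is $\chi^{s-1}\otimes a$. The map $(s,a)\mapsto\chi^{s-1}\otimes a$ is a bijection onto the simple objects of $\cL$. By Frobenius reciprocity, the socle of the $W$-module $\chi^{s-1}\otimes a$ is therefore $L_s\boxtimes a$.

The $W$-module $\chi^{s-1}$ has Frobenius--Perron dimension $d(A)=p$, so it is irreducible only for $s=p$. By Theorem~\ref{AM} and \eqref{evenpart}, $X_m$ is irreducible. Hence $\chi^{-1}=X_m$, and $\chi^{s-1}=X_{t_s}$. The irreducible submodules
\[
(S_s)_\ev\subset X_{t_s},\qquad V_\od\subset\tV_\od=\psi,\qquad (R_s)_\ev\subset X_{t_s}\otimes\xi
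\]
must then be the socles just described. This gives the stated correspondence.

\emph{Step 3. The twist.} On $\cU_q$ the twist $e^{2\pi iL(0)}$ must be the standard one, by uniqueness. Its square on $L_p$ is thus $q^{p^2-1}=q^{-1}$. The weights of $L_p=X_m$ lie in $h(m)+\frac12\Z=-\frac{m^2}{2p}+\frac12\Z$. Hence $q=e^{2\pi im^2/p}$.

The weights of $R_1\subset\tV^R_{p/2}$ lie in
\[
h(-\tfrac p2)+\tfrac1{16}+\Z=\tfrac{12m+3}{16}+\Z .
\]
So the twist on $L_1\boxtimes\xi$ is $(-1)^m$ times the one in Lemma~\ref{local}(ii), and $\dim\xi=(-1)^m\sqrt2$. Thus the second factor is $\cI_m$.
\end{proof}

The monodromy of $\psi$ with $\xi$ is $-1$. So \eqref{evenpart} identifies $\cM_1$ with $\cU_q\boxtimes\langle\one,\psi\rangle$ and $\cM_\sigma$ with $\cU_q\boxtimes\xi$, which completes the proof of Theorem~\ref{main}.

Let $SP_s\in\cM_1$ and $RP_s\in\cM_\sigma$ correspond to $P_s\boxtimes\one$ and $P_s\boxtimes\xi$. Write $\otimes_V$ for the tensor product of $\cM_1\oplus\cM_\sigma$.

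\begin{corollary}\label{ramond}
\begin{enumerate}
\item[(i)] The graded irreducible $\sigma$-twisted $\SW$-modules are $R_1,\dots,R_p$, and $R_p$ is projective. For $s<p$ the projective cover of $R_s$ is $RP_s$, with Loewy layers $R_s$, $R_{p-s}^{\oplus2}$, $R_s$. The space $\Ext^1_{\cM_\sigma}(R_s,R_r)$ is two-dimensional if $r+s=p$, and zero otherwise.
\item[(ii)] With $k$ and $l$ as in \eqref{range},
\begin{gather*}
S_r\otimes_VR_s\cong\bigoplus_kR_k\oplus\bigoplus_lRP_l,\\
R_r\otimes_VR_s\cong\bigoplus_k(S_k\oplus\Pi S_k)\oplus\bigoplus_l(SP_l\oplus\Pi SP_l).
\end{gather*}
\item[(iii)] The category of non-graded $\sigma$-twisted modules is equivalent to $\cU_q\oplus\cU_q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) are the facts of Section~\ref{qg}, combined with $\xi\otimes\xi=\one\oplus\psi$. For (iii), the functor $Z\mapsto Z\otimes\C^{1|1}$ identifies non-graded modules with graded modules equipped with an odd involution. Fix an odd involution $J$ of $R_1$. Since $\Pi$ acts only on the Ising factor, the odd involutions of $Z\boxtimes\xi$ are the maps $j\boxtimes J$ with $j\in\End(Z)$ and $j^2=1$. The two eigenspaces of $j$ give the two summands.
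\end{proof}

\begin{corollary}\label{root}
The untwisted modules with composition factors among $S_1,\dots,S_p$ form a ribbon category equivalent to $\cU_q$, and $\cM_1\simeq\cU_q\boxtimes\sVec$. For $m\ge3$ and $q'=e^{2\pi i/p}$, the category $\cU_q$ is not tensor equivalent to $\cU_{q'}$.
\end{corollary}

\begin{proof}
Only the last claim needs proof. The product of the left and right dimensions of a simple object does not depend on the chosen isomorphism with its double dual, so it is a tensor invariant. For $L_2$, the only simple object of Frobenius--Perron dimension $2$, it equals $(q+q^{-1})^2$. An equivalence would therefore force $q'=q^{\pm1}$. Since $q'=q^4$, this happens only for $p=3$ and $p=5$.
\end{proof}

\section{Modules twisted by other automorphisms}\label{auto}

For $\lambda\in\C$ let $g_\lambda=\exp(-2\pi i\lambda\,\alpha(0)/p)$. This is an automorphism of $\tV$ that preserves $V$. Nakano \cite{N2} proved that $\Aut(V)\cong PSL_2(\C)\times\Z_2$. The central involution is $\sigma$, and the $g_\lambda$ form a maximal torus. Hence an automorphism $g\ne1,\sigma$ of finite order is conjugate to $g_\lambda$ or to $g_\lambda\sigma$, with $\lambda\in\mathbb Q\setminus\Z$. Fix such a $\lambda$.

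Our convention is that, in a $g$-twisted module, a vector $v$ with $gv=e^{2\pi ir}v$ has modes $v_n$ with $n\in r+\Z$. The usual lattice construction then gives $p$ graded twisted $\tV$-modules in each case:
\begin{equation}\label{list}
\tV_t,\ \ t\in(\lambda+\Z)/p\Z,\ \text{ for }g_\lambda;\qquad
\tV^R_t,\ \ t\in(\lambda+\tfrac12+\Z)/p\Z,\ \text{ for }g_\lambda\sigma .
\end{equation}

\begin{lemma}\label{irred}
The modules in \eqref{list} are graded irreducible over $V$, and they are pairwise non-isomorphic even up to parity. Moreover $\Pi\tV_t\not\cong\tV_t$ and $\Pi\tV^R_t\cong\tV^R_t$.
\end{lemma}

\begin{proof}
We use the determinant formulas \cite{IK} for Verma modules with one-dimensional top; in the Ramond case $G(0)$ acts on the top by a scalar. Such a module, of lowest weight $h(t)$ in the Neveu--Schwarz case or $h(t)+\frac1{16}$ in the Ramond case, is reducible only if $2t-2m=\pm(s-rp)$ with $r,s\geq1$. Here $r-s$ is even in the first case and odd in the second. This forces $t\in\Z$, respectively $t\in\frac12+\Z$, which does not occur in \eqref{list}. Comparing characters, we see that the Fock modules $M(1,t)\otimes F$ and $M(1,t)\otimes M^\pm$ occurring in \eqref{list} are irreducible over the $N=1$ algebra.

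Now consider the generators $H$ and $\widehat H$ of the singlet subalgebra $\overline{SM(1)}\subset V$, which is fixed by $g_\lambda$. By \cite{AM1} and \cite[Lemma 4.1]{AM2}, their zero modes act on the tops as follows, up to normalizations independent of $t$:
\begin{gather*}
\widehat H(0)=\binom tp\quad\text{on }M(1,t)\otimes F,\\
H(0)=\pm\binom{t-1/2}{2m},\qquad \widehat H(0)=(t-m)\binom{t-1/2}{2m}\quad\text{on }M(1,t)\otimes M^\pm .
\end{gather*}
The binomial coefficients are nonzero for our values of $t$. So $H(0)$ distinguishes $M^+$ from $M^-$, and $M(1,t)\otimes M$ is graded irreducible over $\overline{SM(1)}$.

The equation $h(t')=h(t)$ with $t'\neq t$ means that $t'=2m-t$ and $t\ne m$. The eigenvalue of $\widehat H(0)$ is then nonzero and changes sign under $t\mapsto 2m-t$. Hence Fock summands with different $t$ are non-isomorphic over $\overline{SM(1)}$. It follows that a graded $V$-submodule is a sum of Fock summands, and that different modules in \eqref{list} are non-isomorphic.

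The superalgebra $V$ contains the nonzero vectors $e^{-\alpha}$ and $Q^2e^{-\alpha}$, which shift $t$ by $-p$ and $p$. Since $\tV$ is simple, their vertex operators do not annihilate any nonzero vector. So a nonzero graded submodule contains all the summands.

Finally, an odd automorphism of $\tV_t$ would preserve the one-dimensional top of each summand, which is impossible. On the other hand $\Pi M\cong M$.
\end{proof}

\begin{theorem}\label{ss}
For $g=g_\lambda$ and $g=g_\lambda\sigma$ the category $\cM_g$ is semisimple. Up to parity, its irreducible objects are the modules in \eqref{list}.
\end{theorem}

\begin{proof}
Let $G=\langle g_\lambda,\sigma\rangle$. The algebra $V^G=W^{g_\lambda}$ is simple, has no vectors of weight one, and is $C_2$-cofinite by Proposition~\ref{c2} and \cite{Mi2}. By Theorem~\ref{voa}, $\cS=\Rep V^G\boxtimes\sVec$ is a braided finite tensor category. Theorem~\ref{alg}(i) applies to both algebras $V$ and $\tV$ in $\cS$. In particular, $\cS_V=\bigoplus_{g\in G}\cM_g$ is a $G$-graded finite tensor category. Below, $d$ denotes dimension in $\cS_V$.

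Let $\rho_g=\sum d(Z)P(Z)$, where $Z$ runs over the simple objects of $\cM_g$ and $P(Z)$ is the projective cover. The regular element $\rho=\sum_g\rho_g$ satisfies $Z\rho=d(Z)\rho$ \cite[Section 6.1]{EGNO}. For $Z\in\cM_g$ this gives $Z\rho_1=d(Z)\rho_g$. As $\cM_g\ne0$, Corollary~\ref{root} yields
\begin{equation}\label{count}
\sum_{Z\text{ simple in }\cM_g}d(Z)\,d(P(Z))=d(\rho_1)=2p^3 .
\end{equation}

Let $Z$ be one of the modules in \eqref{list}. It is an object of $\cS_{\tV}$, by Theorem~\ref{voa}(iii) for $\tV$ followed by restriction to $V^G$. Let $\tilde d(Z)\ge1$ be its dimension there. By Theorem~\ref{alg}(i) and Proposition~\ref{product},
\[
d(Z)=d(\tV)\,\tilde d(Z)=p\,\tilde d(Z).
\]
If $Z=\tV^R_t$, then $\Pi Z\cong Z$ as $\tV$-modules. So $Z^*\otimes Z$ maps onto both $\tV$ and $\Pi\tV$ in $\cS_{\tV}$, and $\tilde d(Z)^2\ge2$.

By Lemma~\ref{irred}, the category $\cM_{g_\lambda}$ thus has $2p$ simple objects with $d(Z)^2\ge p^2$. Likewise $\cM_{g_\lambda\sigma}$ has $p$ simple objects with $d(Z)^2\ge2p^2$. In both cases these objects already contribute at least $2p^3$ to \eqref{count}. Hence there are no other simple objects, and $P(Z)=Z$ for each of them.
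\end{proof}

Conjugate automorphisms have equivalent categories of twisted modules, so Theorem~\ref{other} follows.

\section{Modular properties of generalized characters}\label{modular}

We use the pseudo-traces of Arike and Nagatomo \cite{AN}. Let $P$ be a projective generator of $\cC$ and $E=\End_W(P)$. A symmetric linear form $f$ on $E$ defines a pseudo-trace function
\[
\Psi_f(v,\tau)=\operatorname{tr}^f_P\,o(v)\,e^{2\pi i\tau(L(0)-c/24)},\qquad v\in W .
\]
It belongs to the space $\cC_1(W)$ of one-point functions on the torus. That space contains the ordinary trace functions and carries an action of $SL(2,\Z)$ \cite{Zhu,Mi1}.

By \eqref{evenpart} we have $E=E_1\times E_\sigma$, according to the two sectors. We call the functions $\Psi_f(\one,\tau)$ the \emph{generalized characters} of $\SW$. Such a character is \emph{$\sigma$-twisted} if $f$ is supported on $E_\sigma$.

Gui and Zhang \cite{GZ} proved that, for fixed $\tau$, the map $f\mapsto\Psi_f(\cdot,\tau)$ is an isomorphism onto the space of vacuum torus conformal blocks (see also \cite{St}). A one-point function restricts to such a block at each $\tau$. It is determined by this restriction, because Zhu's differential equation then determines all its $\tau$-derivatives. So $f\mapsto\Psi_f$ is an isomorphism onto $\cC_1(W)$.

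Let $\eta$ be the Dedekind function, and put
\begin{gather*}
\mathfrak f_2(\tau)=\frac{\eta(2\tau)}{\eta(\tau)},\qquad
\Theta_j=\sum_{n\in\Z}e^{\pi i\tau(pn+j)^2/p},\\
\partial\Theta_j=\sum_{n\in\Z}(pn+j)\,e^{\pi i\tau(pn+j)^2/p}.
\end{gather*}
The next result contains Theorem~\ref{chars}.

\begin{theorem}
The space $\cC_1(W)$ has dimension $9m+3$, and evaluation at $\one$ is an isomorphism $\cC_1(W)\to\cH$. The $\sigma$-twisted generalized characters have the basis
\begin{equation}\label{basis}
\frac{\mathfrak f_2}{\eta}\,\Theta_{m+\frac12},\qquad
\frac{\mathfrak f_2}{\eta}\,\Theta_j,\qquad
\frac{\mathfrak f_2}{\eta}\,\partial\Theta_j,\qquad
\tau\,\frac{\mathfrak f_2}{\eta}\,\partial\Theta_j
\qquad(j=\tfrac12,\tfrac32,\dots,m-\tfrac12).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $E_1^{\rm op}$ and $E_\sigma^{\rm op}$ are Morita equivalent to $u_q\times u_q$ and $u_q$. The space of symmetric linear forms is a Morita invariant, and for a symmetric algebra it is isomorphic to the center. So the symmetric forms on $E_1$ and $E_\sigma$ form spaces of dimension $6m+2$ and $3m+1$. Hence $\dim\cC_1(W)=9m+3$.

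The image of evaluation at $\one$ is $SL(2,\Z)$-invariant and contains the characters of all $W$-modules. These span the same space as the characters, supercharacters and $\sigma$-twisted characters of $V$. So the image contains $\cH$. By \cite[Theorem 7.1]{AM2}, $\cH$ has dimension $9m+3$ and has a basis that includes \eqref{basis}. Evaluation is therefore an isomorphism onto $\cH$. In particular, the $\sigma$-twisted generalized characters form a space of dimension $3m+1$.

The conformal weights $h$ of untwisted modules satisfy $2ph\in\Z$, while those of $\sigma$-twisted modules satisfy $2ph\in\frac{p+2}8+\Z$. So the expansions of the two kinds of generalized characters have no exponent in common. The $3m+1$ functions \eqref{basis} have exponents $h-c/24$ of the second kind. They are therefore $\sigma$-twisted generalized characters, and they form a basis.
\end{proof}

\section{Conclusion}

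Theorems~\ref{main} and \ref{other} describe the category of $g$-twisted $\SW$-modules for every automorphism $g$ of finite order. It is non-semisimple precisely for $g=1$ and $g=\sigma$.

We have not treated automorphisms of infinite order. For them the orbifold $V^G$ is no longer expected to be $C_2$-cofinite, and the count \eqref{count} is not available. The central reductions of the De Concini--Kac quantum group suggest the following.

\begin{conjecture}
Theorem~\ref{other} holds for all semisimple automorphisms $g\ne1,\sigma$. If $g$ is not semisimple, then up to parity there are $m+1$ graded irreducible logarithmic $g$-twisted modules, and exactly one of them is projective.
\end{conjecture}

It would also be interesting to compare the action of $SL(2,\Z)$ on $\cH$ with the one on the center of $u_q(\mathfrak{sl}_2)$ studied in \cite{Ker}. Theorem~\ref{main} predicts that, projectively, the former is the tensor product of the latter with the three-dimensional Ising representation. We do not prove this here.

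\end{document}
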